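# A short proof of Papi's generalized Osgood comparison theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Papi proved a comparison principle for bounded semicontinuous viscosity sub- and supersolutions of fully nonlinear degenerate parabolic equations on $\mathbb R^N$, under a generalized Osgood condition. We prove the full theorem by maximizing one explicit function, built by applying Osgood's integral to the penalized difference of the two solutions. This eliminates both auxiliary lemmas of the original proof and its detour through an ordinary differential inequality in the viscosity sense. The only result we quote is the Crandall–Ishii lemma, which the original proof also uses.

## 1. The theorem

Fix $T>0$, $\varepsilon_0>0$ and real numbers $a<b$. Put
$$
Q=\mathbb R^N\times[0,T),\qquad J=(a-\varepsilon_0,b+\varepsilon_0),\qquad E=\begin{pmatrix}I&-I\\-I&I\end{pmatrix}.
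$$
Let $\mathcal S^N$ denote the symmetric $N\times N$ matrices with the operator norm. A *modulus* is a continuous nondecreasing function on $[0,\infty)$ that vanishes at $0$. We consider
$$
u_t+F(x,t,u,Du,D^2u)=0\quad\text{in }\mathbb R^N\times(0,T). \tag{1}
$$

The following hypotheses are Papi's. The inequalities in them are required for all $x,y\in\mathbb R^N$, $t\in[0,T)$ and $u\in[a,b]$.

**(F1)** $F$ is continuous on $Q\times J\times\mathbb R^N\times\mathcal S^N$ and nonincreasing in its last argument.

**(F2)** For each $R>0$ there is a modulus $\nu_{1,R}$ such that
$$
|F(x,t,u,p,X)-F(x,t,u,q,X)|\le\nu_{1,R}(|p-q|)\qquad\text{if }|p|,|q|,\|X\|\le R.
$$

**(F3)** There are moduli $\nu_2$ and $\nu_{2,R}$, $R>0$, such that
$$
F(y,t,u,p,Z-Y)-F(x,t,u,p,Z+X)\le\nu_2\big(|x-y|(|p|+1)+\varepsilon_2|x-y|^2\big)+\nu_{2,R}(2\varepsilon_3)
$$
whenever $\varepsilon_1,\varepsilon_2,\varepsilon_3\ge0$, $\;|p|,\|Z\|\le R$, and
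$$
-\varepsilon_1I\le\operatorname{diag}(X,Y)\le\varepsilon_2E+\varepsilon_3I,\qquad \max\{\varepsilon_1,2\varepsilon_2+\varepsilon_3\}+2\varepsilon_3\le R.
$$

**(F4)** There are

- a positive $z\in C^1(J)$ with $z([a,b])\subset[\lambda_0,\Lambda_0]$, where $0<\lambda_0<\Lambda_0$,
- a continuous nondecreasing $\Gamma$ on $[0,l]$, where $l=\sqrt{\Lambda_0/\lambda_0}\,(b-a)$, with $\Gamma(0)=0$ and $\int_0^l ds/\Gamma(s)=\infty$,
- moduli $\tilde\nu_R$, $R>0$,

such that
$$
\begin{aligned}
&\frac1{\tilde\lambda}F(x,t,\tilde u,\tilde\lambda q,\tilde\lambda X+\tilde\kappa\, q\otimes q)-\frac1\lambda F(x,t,u,\lambda q,\lambda X+\kappa\, q\otimes q)\\
&\qquad\le\Gamma(u-\tilde u)+\tilde\nu_R\Big(\big(|\lambda^2-z(u)|+|\tilde\lambda^2-z(\tilde u)|\big)\big(1+|q|+\|X\|\big)\Big)
\end{aligned}
$$
whenever $a\le\tilde u\le u$, $\;|q|,\|X\|\le R$, $\;2\kappa\le z'(u)$, $\;2\tilde\kappa\ge z'(\tilde u)$, and $\min_{[a,b]}\sqrt z\le\lambda,\tilde\lambda\le\max_{[a,b]}\sqrt z$.

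Sub- and supersolutions are understood in the viscosity sense, through the upper and lower semicontinuous envelopes $u^*$ and $u_*$.

**Theorem** (Papi [9, Theorem 3.6]). *Assume (F1)–(F4). Let $\underline u,\overline u:Q\to[a,b]$ be a subsolution and a supersolution of (1). Suppose that, for some modulus $\omega$,*
$$
\underline u^*(x,0)-\overline u_*(y,0)\le\omega(|x-y|)\qquad\text{for all }x,y\in\mathbb R^N.
$$
*Then $\underline u^*\le\overline u_*$ on $Q$.*

## 2. Previous work and what is new

When $F$ satisfies a one-sided Lipschitz condition in $u$, comparison on unbounded domains is classical. See Giga, Goto, Ishii and Sato [5], from which Papi takes (F2) and (F3), and the later treatment by Diehl, Friz and Oberhauser [4]. Ishii and Kobayasi [6] replaced the Lipschitz condition by an Osgood condition. Papi combined their method with a change of unknown, a device also used by Lions and Souganidis [7], to allow quadratic gradient terms that depend on $u$.

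Papi's is the only earlier proof of the theorem that I know. After changing the unknowns to $v$ and $w$, it proceeds as follows.

1. It introduces the upper semicontinuous envelope $\vartheta^*$ of
$$\vartheta(t)=\lim_{s\downarrow0}\ \sup_{|x-y|\le s}\big(v(x,t)-w(y,t)\big)^+.$$
2. For each test function of $\vartheta^*$, it invokes a six-part lemma on penalized maxima and their limits [9, Lemma 3.10].
3. Using three cases, the Crandall–Ishii lemma and a long error computation, it shows that $\vartheta^*$ is a viscosity subsolution of an ordinary differential equation with a relaxed initial condition.
4. It invokes a uniqueness theorem for such semicontinuous subsolutions [9, Lemma 3.8].

The results in items 2 and 4 are quoted from [6] without proof.

**The new argument** replaces this scheme by the maximization of
$$
G\big(v(x,t)-w(y,t)-P(x,y)\big)-\frac{2T^2}{T-t},\qquad G'=\frac1\gamma,
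$$
where $\gamma$ is a rescaling of $\Gamma$ and $P$ is the usual quadratic penalty. The Osgood condition says that $G(0+)=-\infty$, and this keeps the argument $r$ of $G$ away from zero at the maximum. The equation then gives $2\gamma(r)\le\gamma(r)+o(1)$, a contradiction. Because the penalty is *inside* $G$, the test function stays quadratic in space, and $\gamma$ is never differentiated or approximated.

The function $\vartheta^*$, the case distinction and the uniqueness theorem all disappear. Maximum points need not converge. We only need the penalty to be small, and this follows from the single inequality (5) below. The error computation is replaced by the observation (C) that (F2) and (F3) already give uniform continuity in $(p,X)$.

The other ingredients are known. The change of unknown is Papi's. The integral $G$ goes back to Osgood [8] and Bihari [1]. Doubling the variables, the barrier at $t=T$ and the device of halving the penalty are standard [3, §§3 and 8].

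## 3. The one quoted result

The parabolic superjet $\mathcal P^{2,+}u(x,t)$ is the set of triples $(\varphi_t,D\varphi,D^2\varphi)(x,t)$, where $\varphi\in C^{2,1}$ and $u-\varphi$ has a local maximum at $(x,t)$. Its closure $\overline{\mathcal P}^{2,+}u(x,t)$ consists of the limits of such triples at points $(x_n,t_n)\to(x,t)$ with $u(x_n,t_n)\to u(x,t)$.

**Crandall–Ishii lemma** ([2]; [3, Theorem 8.3] with $\varepsilon=1/\alpha$). *Let $u_1,u_2$ be upper semicontinuous on $\mathbb R^N\times(0,T)$, let $\alpha>0$ and $\phi\in C^1(0,T)$, and suppose that*
$$
u_1(x,t)+u_2(y,t)-\tfrac\alpha2|x-y|^2-\phi(t)
$$
*attains its maximum at $(\hat x,\hat y,\hat t)$. Suppose also that, for $(\tau,q,Z)\in\mathcal P^{2,+}u_i(x,t)$, $i=1,2$, the number $\tau$ stays bounded above when $(x,t)$ stays in a compact set and $(u_i(x,t),q,Z)$ stays bounded. Then, with $p=\alpha(\hat x-\hat y)$, there are*
$$
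(\tau_1,p,X)\in\overline{\mathcal P}^{2,+}u_1(\hat x,\hat t),\qquad(\tau_2,-p,Y)\in\overline{\mathcal P}^{2,+}u_2(\hat y,\hat t)
$$
*such that $\tau_1+\tau_2=\phi'(\hat t)$ and*
$$
-3\alpha I\le\operatorname{diag}(X,Y)\le3\alpha E. \tag{2}
$$

This is the standard second-derivative test for semicontinuous functions. It involves no equation and no Osgood condition, and we use it in the same form as [9].

## 4. Proof of the theorem

We may assume that $\Gamma(s)>0$ for $s>0$. Otherwise $\Gamma$ vanishes near $0$, and (F4) also holds with $\Gamma(s)+s$ in its place.

### Step 1. Change of unknown

Let $\Psi(u)=\int_a^u z(s)^{-1/2}\,ds$ for $u\in J$, and put $L=\Psi(b)$. The inverse $f=\Psi^{-1}$ is $C^2$, with $f'=\sqrt{z(f)}$ and $f''=z'(f)/2$. Fix $c\ge1$ such that $1/c\le f'\le c$ on $[0,L]$.

Set $v=\Psi(\underline u^*)$ and $w=\Psi(\overline u_*)$. These functions take values in $[0,L]$, are upper and lower semicontinuous respectively, and satisfy
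$$
v(x,0)-w(y,0)\le c\,\omega(|x-y|). \tag{3}
$$
If $\varphi$ touches $v$ from above, then $f(\varphi)$ touches $\underline u^*$ from above, and likewise from below for $w$ and $\overline u_*$. By the chain rule, $v$ is a subsolution and $w$ is a supersolution of (1) with $F$ replaced by the continuous function
$$
H(x,t,r,p,X)=\frac1{f'(r)}F\big(x,t,f(r),\,f'(r)p,\,f'(r)X+f''(r)\,p\otimes p\big).
$$

Put $\gamma(s)=\Gamma(\min\{cs,\,b-a\})$ for $s\ge0$. This function is bounded, nondecreasing, uniformly continuous and positive for $s>0$, and $\int_0^L ds/\gamma(s)=\infty$. We need three properties of $H$, for $r\in[0,L]$.

**(A)** *If $0\le s\le r$, then $H(x,t,s,p,X)-H(x,t,r,p,X)\le\gamma(r-s)$.*

Apply (F4) with $(u,\lambda,\kappa)=(f,f',f'')(r)$ and $(\tilde u,\tilde\lambda,\tilde\kappa)=(f,f',f'')(s)$. The $\tilde\nu_R$ term vanishes, and $\Gamma(f(r)-f(s))\le\gamma(r-s)$.

**(B)** *If $p=\alpha(x-y)$ and (2) holds, then*
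$$
H(y,t,r,p,-Y)-H(x,t,r,p,X)\le c\,\nu_2\big(|x-y|+4c\alpha|x-y|^2\big).
$$

With $\lambda=f'(r)$, apply (F3) to $\lambda p$, $\lambda X$, $\lambda Y$ and $Z=f''(r)\,p\otimes p$. Take $\varepsilon_1=\varepsilon_2=3\alpha\lambda$, $\varepsilon_3=0$ and $R$ large.

**(C)** *$H$ is uniformly continuous in $(p,X)$ on bounded sets, uniformly in $(x,t,r)$.*

Apply (F3) with $x=y$, $Y=0$, $X=Z'-Z$, $\varepsilon_2=0$ and $\varepsilon_1=\varepsilon_3=\|Z'-Z\|$, and then exchange $Z$ and $Z'$. This gives
$$
|F(x,t,u,p,Z)-F(x,t,u,p,Z')|\le\nu_{2,R}(2\|Z-Z'\|)\qquad\text{if }|p|,\|Z\|,\|Z'\|\le R/6.
$$
Together with (F2), this proves the property for $F$. It passes to $H$ because $f'$, $1/f'$ and $f''$ are bounded on $[0,L]$.

### Step 2. The maximum

Define
$$
G(r)=\int_L^r\frac{ds}{\gamma(s)}\quad(r>0),\qquad G(r)=-\infty\quad(r\le0),\qquad h(t)=\frac{2T^2}{T-t}.
$$
By the Osgood condition and the boundedness of $\gamma$, the function $G$ is an increasing $C^1$ diffeomorphism of $(0,\infty)$ onto $\mathbb R$. In particular, $G:\mathbb R\to[-\infty,\infty)$ is continuous and nondecreasing. On $[0,T)$ we have $h>0$ and $h'\ge2$, and $h(t)\to\infty$ as $t\to T$.

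Suppose, for a contradiction, that $v(x_0,t_0)>w(x_0,t_0)$ at some point of $Q$. For $\alpha,\delta>0$, define on $\mathbb R^N\times\mathbb R^N\times[0,T)$
$$
\begin{aligned}
P(x,y)&=\tfrac\alpha2|x-y|^2+\tfrac\delta2|x-x_0|^2,\\
\Phi(x,y,t)&=G\big(v(x,t)-w(y,t)-P(x,y)\big)-h(t).
\end{aligned}
$$
The function $\Phi$ is upper semicontinuous, and $\Phi\le-h$. The number $m=\Phi(x_0,x_0,t_0)$ is finite and independent of $\alpha,\delta$. The set $\{\Phi\ge m\}$ lies in the compact set $\{P\le L,\ h\le-m\}$. Hence $\Phi$ attains its maximum $M(\alpha,\delta)\in[m,0]$ at some point $(\hat x,\hat y,\hat t)$.

Write $\hat v=v(\hat x,\hat t)$, $\hat w=w(\hat y,\hat t)$, $\hat P=P(\hat x,\hat y)$ and $\hat r=\hat v-\hat w-\hat P$. Since $G(\hat r)\ge m$ and $\hat P\le L$,
$$
\hat r\ge\rho:=G^{-1}(m)>0,\qquad|\hat x-\hat y|\le\sqrt{2L/\alpha},\qquad\delta|\hat x-x_0|\le\sqrt{2L\delta}. \tag{4}
$$
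From now on, let $\alpha$ be so large that $c\,\omega(\sqrt{2L/\alpha})<\rho$. Then (3) and (4) force $\hat t>0$.

Halving the penalty and evaluating at the same point gives
$$
M(\alpha/2,\delta/2)-M(\alpha,\delta)\ \ge\ G(\hat r+\hat P/2)-G(\hat r)\ \ge\ \frac{\hat P}{2\sup\gamma}. \tag{5}
$$
Since $M$ is bounded and nonincreasing in each variable, $\lim_{\alpha\to\infty}\lim_{\delta\to0}M(\alpha,\delta)$ exists and is finite. So (5) yields
$$
\lim_{\alpha\to\infty}\ \limsup_{\delta\to0}\ \hat P=0. \tag{6}
$$

### Step 3. The contradiction

Put $\phi(t)=G^{-1}\big(M(\alpha,\delta)+h(t)\big)$. The inequality $\Phi\le M(\alpha,\delta)$ says that
$$
v(x,t)-w(y,t)-P(x,y)\le\phi(t),
$$
with equality at $(\hat x,\hat y,\hat t)$. Thus $\phi(\hat t)=\hat r$, and
$$
\phi'(\hat t)=h'(\hat t)\,\gamma(\hat r)\ge2\gamma(\hat r). \tag{7}
$$

Let $u_1=v-\frac\delta2|x-x_0|^2$ and $u_2=-w$. By Step 1, a superjet $(\tau,q,Z)$ of $u_1$, respectively $u_2$, at a point $(x,t)$ with $t>0$ satisfies
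$$
\tau\le-H\big(x,t,v(x,t),\,q+\delta(x-x_0),\,Z+\delta I\big),\quad\text{respectively}\quad\tau\le H\big(x,t,w(x,t),-q,-Z\big).
$$
Since $H$ is continuous, these inequalities give the boundedness hypothesis of the Crandall–Ishii lemma, and they extend to the closures of the superjets. The lemma therefore provides $X,Y$ satisfying (2) such that, with $p=\alpha(\hat x-\hat y)$,
$$
2\gamma(\hat r)\le H(\hat y,\hat t,\hat w,p,-Y)-H\big(\hat x,\hat t,\hat v,\,p+\delta(\hat x-x_0),\,X+\delta I\big).
$$

By (4) and (2), $|p|\le\sqrt{2L\alpha}$ and $\|X\|\le3\alpha$. Hence, by (C) and (4), deleting the terms $\delta(\hat x-x_0)$ and $\delta I$ causes an error $o_\alpha(1)$ that tends to $0$ as $\delta\to0$ with $\alpha$ fixed. Now add and subtract $H(\hat x,\hat t,\hat w,p,X)$, and apply (B) and (A). Since $\hat v-\hat w=\hat r+\hat P>0$, we obtain
$$
2\gamma(\hat r)\le c\,\nu_2\big(\sqrt{2L/\alpha}+8c\hat P\big)+\gamma(\hat r+\hat P)+o_\alpha(1).
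$$
Subtracting $\gamma(\hat r)$ and using $\hat r\ge\rho$ gives
$$
\gamma(\rho)\le c\,\nu_2\big(\sqrt{2L/\alpha}+8c\hat P\big)+\big[\gamma(\hat r+\hat P)-\gamma(\hat r)\big]+o_\alpha(1). \tag{8}
$$

Let $\delta\to0$ and then $\alpha\to\infty$. By (6) and the uniform continuity of $\gamma$, we get $\gamma(\rho)\le0$. This is impossible because $\rho>0$. Hence $v\le w$, that is, $\underline u^*\le\overline u_*$ on $Q$. $\qquad\blacksquare$

## 5. A by-product

A different choice of $h$ gives a stability estimate of Bihari type, which is not stated in [9].

**Proposition.** *Keep the hypotheses of the theorem except the one at $t=0$. Let $v,w,G$ be as in Section 4, and put*
$$
d=\lim_{s\downarrow0}\ \sup_{|x-y|\le s}\big(v(x,0)-w(y,0)\big).
$$
*Then $G\big(v(x,t)-w(x,t)\big)\le G(d)+t$ for all $(x,t)\in Q$.*

*Proof.* Suppose that the inequality fails at $(x_0,t_0)$. Repeat Steps 2 and 3 with $h(t)=t+\varepsilon T^2/(T-t)$, where $\varepsilon>0$ is so small that $m>G(d)$. Only two things change.

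First, $\rho=G^{-1}(m)>d$. So (4) and the definition of $d$ force $\hat t>0$ for large $\alpha$, without using (3).

Second, $h'\ge1+\varepsilon$. So the factor $2$ in (7) becomes $1+\varepsilon$, and the left side of (8) becomes $\varepsilon\gamma(\rho)$. This is still a positive constant, and the same contradiction follows. $\qquad\blacksquare$

## References

[1] I. Bihari, *A generalization of a lemma of Bellman and its application to uniqueness problems of differential equations*, Acta Math. Acad. Sci. Hungar. 7 (1956), 81–94.

[2] M. G. Crandall and H. Ishii, *The maximum principle for semicontinuous functions*, Differential Integral Equations 3 (1990), 1001–1014.

[3] M. G. Crandall, H. Ishii and P.-L. Lions, *User's guide to viscosity solutions of second order partial differential equations*, Bull. Amer. Math. Soc. 27 (1992), 1–67.

[4] J. Diehl, P. K. Friz and H. Oberhauser, *Parabolic comparison revisited and applications*, arXiv:1102.5774.

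[5] Y. Giga, S. Goto, H. Ishii and M.-H. Sato, *Comparison principle and convexity preserving properties for singular degenerate parabolic equations on unbounded domains*, Indiana Univ. Math. J. 40 (1991), 443–470.

[6] H. Ishii and K. Kobayasi, *On the uniqueness and existence of solutions of fully nonlinear parabolic PDEs under the Osgood type condition*, Differential Integral Equations 7 (1994), 909–920.

[7] P.-L. Lions and P. E. Souganidis, *Fully nonlinear stochastic pde with semilinear stochastic dependence*, C. R. Acad. Sci. Paris Sér. I Math. 331 (2000), 617–624.

[8] W. F. Osgood, *Beweis der Existenz einer Lösung der Differentialgleichung $dy/dx=f(x,y)$ ohne Hinzunahme der Cauchy-Lipschitz'schen Bedingung*, Monatsh. Math. Phys. 9 (1898), 331–345.

[9] M. Papi, *A generalized Osgood condition for viscosity solutions to fully nonlinear parabolic degenerate equations*, Adv. Differential Equations 7 (2002), 1125–1151. Statement numbers refer to arXiv:math/0109224.
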